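\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\la}{\mathcal{L}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\ce}[1]{\lceil #1 \rceil}

\title{A Simple Labeling Scheme for Bounded Degree Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adjiashvili and Rotbart proved that outerplanar graphs of bounded degree have
adjacency labels of $\log n+O(1)$ bits, with encoding time $O(n\log n)$ and
decoding time $O(\log\log n)$. We give a short, self-contained proof, with
encoding time $O(n)$ and decoding time $O(1)$. A breadth-first search arranges
the vertices in a tree of small bags. The bags are numbered in postorder, each
number being rounded up to a multiple of a suitable power of two, and every
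vertex writes its adjacency list over the resulting trailing zeros. The
analysis comes down to one geometric series.
\end{abstract}

\section{Introduction}

An adjacency labeling scheme gives each vertex of a graph a binary string, its
\emph{label}, so that two labels suffice to tell whether their vertices are
adjacent. One wants the labels to be short, and both the \emph{encoder}, which
produces them, and the \emph{decoder}, which answers queries, to be fast.
Merely giving $n$ vertices distinct labels takes $\log n-O(1)$ bits.
Adjiashvili and Rotbart~\cite[Theorem~1]{AR} showed that for outerplanar graphs
of bounded degree, adjacency costs only a constant number of further bits. We
reprove their theorem in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Fix $\Delta\geq 1$. Outerplanar graphs with at most $n$ vertices and maximum
degree at most $\Delta$ have an adjacency labeling scheme with labels of
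$\log n+O(1)$ bits, encoding time $O(n)$ and decoding time $O(1)$. Distinct
vertices get distinct labels, and the decoder does not need to know $n$.
\end{theorem}

Our contribution is the proof. It uses no universal graph, no separator theorem
and no earlier labeling scheme. All vertices have the same label format, and
the decoder only looks for a name in a list. The one fact we need about
outerplanar graphs is that they have no $K_{2,3}$ minor.

Table~\ref{tab:results} lists the related bounds. The scheme is presented in
Section~\ref{sec:scheme}, and its three lemmas are proved in
Appendix~\ref{apx:proofs}.

\begin{table}[ht]
\centering
\caption{Adjacency labeling schemes for graphs with at most $n$ vertices.}
\label{tab:results}
\medskip
\begin{tabular}{lllll}
\textbf{Family} & \textbf{Size} & \textbf{Encoding} & \textbf{Decoding} & \textbf{Ref.}\\ \hline
Binary trees & $\log n+O(1)$ & $O(n)$ & $O(1)$ & \cite{BGL06}\\
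Forests & $\log n+O(1)$ & $O(n)$ & $O(1)$ & \cite{ADK}\\
Outerplanar & $\log n+O(\log\log n)$ & $O(n)$ & $O(1)$ & \cite{GL}\\
Bounded degree outerplanar & $\log n+O(1)$ & $O(n\log n)$ & $O(\log\log n)$ & \cite{AR}\\
Bounded degree outerplanar & $\log n+O(1)$ & $O(n)$ & $O(1)$ & Thm.~\ref{thm:main}
\end{tabular}
\end{table}

\subsection{Previous Work}

Bhatt, Chung, Leighton and Rosenberg~\cite{BCLR} embedded all bounded degree
outerplanar graphs on $n$ vertices in one graph with $O(n)$ edges, by
recursively bisecting several color classes at once. Chung~\cite{Chung} turned
such embeddings into induced-universal graphs. The proof in~\cite{AR} takes the
embedding theorem of~\cite{BCLR} as given. It then names the vertices and edges
of the host graph with strings of varying length, and shows how to recover
these lengths from the length of a label.

Bonichon, Gavoille and Labourel~\cite{BGL06} obtained $\log n+O(1)$ bits for
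binary trees and caterpillars by their method of ``Traversal and Jumping'', and
announced an extension to bounded degree trees in~\cite{BGL07}. Alstrup,
Dahlgaard and Knudsen~\cite{ADK} reached the same bound for all forests.
Without a degree bound, graphs of bounded treewidth have labels of
$\log n+O(\log\log n)$ bits~\cite{GL}, recently improved to
$\log n+O(\log\log^* n)$ by Rotbart~\cite{Rot}.

There is thus a second route to Theorem~\ref{thm:main}, including its running
times: take a tree-partition with bags of bounded size (see~\cite{DO}, or
Lemma~\ref{lem:bags} below) and label the tree by~\cite{ADK}. The difficulty
then lies in~\cite{ADK}, which works with weight classes, restricted light
depths and approximate interval lengths, and has to control the error that the
approximations accumulate across nested heavy paths. We follow this route, but
replace all of that by Lemmas~\ref{lem:weight} and~\ref{lem:offset}.

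Several of our ingredients are borrowed. The bags form the layering partition
of Brandst\"adt, Chepoi and Dragan~\cite{BCD,CD}, which Chepoi et
al.~\cite{CDNRV} used together with $K_{2,3}$ minors to study metric
embeddings. Skipping numbers during a traversal, so that a number can carry
information, is the idea of~\cite{BGL06}. The caterpillar scheme of~\cite{ADK},
which builds on~\cite{BGL06}, stores data in place of trailing zeros and lets
the number of these zeros change slowly along a path. Singling out the largest
child goes back to Sleator and Tarjan~\cite{ST}, and trading identifier bits
for edge bits is central to~\cite{AR}. What we add is a single top-down rule
for the number of trailing zeros, applied to the whole tree and depending only
on subtree sizes. With a postorder numbering it makes all pointers exact, so
there is no error to control.

\subsection{Preliminaries}

Logarithms are binary, and $\circ$ denotes concatenation. As in~\cite{AR}, the
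degree bound $\Delta$ is a constant, on which $O(\cdot)$ may depend. Running
times refer to a RAM with words of $\Omega(\log n)$ bits and the usual
arithmetic and bitwise operations.

For a node $X$ of a rooted forest $F$, let $F_X$ be the subtree consisting of
$X$ and its descendants, and let $s(X)$ be its number of nodes. Let $m(X)$ be
the second largest of the numbers $s(Y)$ over the children $Y$ of $X$, counted
with multiplicity. If $X$ has fewer than two children, $m(X)=0$.

An outerplanar graph has no $K_{2,3}$ minor. Indeed, it stays planar when we
add a vertex adjacent to all others, and this would extend such a minor to
$K_{3,3}$.

\section{$\log n+O(1)$ Labels for Bounded Degree Outerplanar Graphs}
\label{sec:scheme}

Throughout, $G$ is an outerplanar graph with $n$ vertices and maximum degree at
most $\Delta$.

\subsection{Our Methods}

A label will be a compressed adjacency list. We first group the vertices into
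bags of constant size that form a forest. It is then enough for a vertex to
identify its own bag and to point to at most $\Delta$ children of that bag.

Let $k>\Delta$ be a constant. Suppose that a bag and its children have
identifiers that end in about $kh$ zeros and differ by at most about
$2^{(k+1)h}$. Then a pointer to a child takes only $h+O(1)$ bits. So $\Delta$
pointers, and $h$ in unary, fit in the place of the zeros, up to $O(1)$ bits.
The price is that up to $2^{kh}$ numbers are skipped to reach such an
identifier. We can afford this because only about $n/2^{(k+1)h}$ bags have
children that far away.

\subsection{A Forest of Small Bags}

\begin{lemma}\label{lem:bags}
In $O(n)$ time one can partition $V(G)$ into nonempty \emph{bags} and arrange
the bags as the nodes of a rooted forest $F$, such that
\begin{enumerate}
\item[(a)] every edge of $G$ lies inside a bag or joins a bag to one of its
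children, and
\item[(b)] every bag has at most $2\Delta$ vertices and at most $2\Delta^2$
children.
\end{enumerate}
\end{lemma}

Put $k=\Delta+3$. From here on we use only (a) and the following facts:
\begin{equation}\label{eq:k}
k\geq\Delta+3,\quad\text{and every bag has at most $2^{k-1}$ vertices and at
most $2^{k-1}$ children.}
\end{equation}

\subsection{The Encoder}

\subsubsection{Levels.}

Let $g(X)$ be the least integer $g\geq 1$ with $m(X)\leq 2^{(k+1)g}$. Going
down from the roots, define the \emph{level} $h(X)$ and the \emph{weight}
$w(X)$ of each bag by
\[
h(X)=\max\{\,g(X),\ h(\text{parent of }X)-1\,\},\qquad w(X)=2^{kh(X)},
\]
where $h(X)=g(X)$ for a root. Let $w'(X)$ be the weight of the parent of $X$,
or $0$ if $X$ is a root. Apart from what it inherits from above, the weight of
a subtree is linear in its size.

\begin{lemma}\label{lem:weight}
Every bag $X$ satisfies $\sum_{Y\in F_X}w(Y)\leq w'(X)+2^{k+2}s(X)$.
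\end{lemma}

\subsubsection{Identifiers.}

Traverse the trees of $F$ one after another in postorder, always entering first
a child with the largest subtree. Keep a counter, initially $0$. When it is the
turn of $X$, increase the counter to the next multiple of $w(X)$, and let
$\Id(X)$ be its new value. This step adds at least $1$ and at most $w(X)$.
Hence the identifiers are distinct, and Lemma~\ref{lem:weight}, summed over the
roots, gives
\begin{equation}\label{eq:range}
2^{kh(X)}\leq \Id(X)\leq 2^{k+2}n .
\end{equation}
Moreover, the identifier of a child can be described briefly relative to that
of its parent.

\begin{lemma}\label{lem:offset}
Let $X$ be a bag of level $h$, and let $Y$ be $X$ or a child of $X$. Then
\[
\Id(Y)=\Id(X)-j\cdot 2^{k(h-1)}\qquad\text{for an integer } 0\leq j<2^{h+4k}.
\]
\end{lemma}

\subsubsection{The Final Labels.}

Number the vertices within each bag $1,2,\dots$, and let $i(v)$ be the number
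of $v$. The \emph{name} of a vertex $v$ in the bag $X$ is the pair
$(\Id(X),i(v))$. Names are distinct.

Let $v\in X$ and $h=h(X)$. For each neighbor $u$ of $v$ whose bag $Y$ is $X$ or
a child of $X$, form an \emph{entry} $j\circ i(u)$, where $j$ is given by
Lemma~\ref{lem:offset}. We write $j$ with $h+4k$ bits and $i(u)$ with $k$ bits.
Add all-zero entries until there are exactly $\Delta$ entries
$e_1,\dots,e_\Delta$. The label of $v$ is
\[
\la(v)=\underbrace{\Id(X)/2^{kh}}_{\text{in binary}}\ \circ\
\underbrace{i(v)}_{k\text{ bits}}\ \circ\
\underbrace{e_1\circ\cdots\circ e_\Delta}_{\Delta(h+5k)\text{ bits}}\ \circ\
\underbrace{1\,0\cdots0}_{h+1\text{ bits}} .
\]
By~\eqref{eq:range}, the first field has at most $\ce{\log n}+k+3-kh$ bits. The
other fields have $(\Delta+1)h+5k\Delta+k+1$ bits in total. Since
$k\geq\Delta+1$,
\[
|\la(v)|\leq\ce{\log n}+5k\Delta+2k+4=\log n+O(1).
\]
The additive constant is $O(\Delta^2)$, and we have not tried to minimize it.

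\subsection{Decoding}

The decoder reads a label $\la(v)$ from the right. The number of trailing zeros
is $h$. This determines the widths of all fields but the first, which is
whatever remains. So the decoder obtains the name $(\Id(X),i(v))$ of $v$
without knowing $n$; in particular, labels are distinct. From each entry
$j\circ i$ with $i\neq0$ it also obtains the name
$(\Id(X)-j\cdot2^{k(h-1)},\,i)$, which we say that $v$ \emph{lists}.

Given $\la(u)$ and $\la(v)$, the decoder answers \textbf{true} if and only if
one of $u,v$ lists the name of the other. This is correct: a vertex lists only
names of its neighbors, and by Lemma~\ref{lem:bags}(a), for every edge at least
one endpoint lists the other.

If $y$ is the label read as an integer, then $2^h$ is the bitwise AND of $y$
and $-y$. The rest takes a constant number of arithmetic operations on integers
of $O(\log n)$ bits, since every power of two that we need has the form
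$(2^h)^a2^b$ for constants $a,b$. Decoding therefore takes $O(1)$
time.\footnote{Without multiplication and division, find $h$ by doubling and
binary search and then use shifts. This takes $O(\log\log n)$ time, which is
still the bound of~\cite{AR}.}

\subsection{Computing the Labels}

The forest $F$ takes $O(n)$ time by Lemma~\ref{lem:bags}. One bottom-up pass
computes $s$ and $m$, one top-down pass computes the levels, and the postorder
traversal computes the identifiers. Finding $g(X)$ by trying $1,2,\dots$ takes
$g(X)\leq w(X)$ steps, which is $O(n)$ in total by Lemma~\ref{lem:weight}. Each
label is then assembled in constant time. This completes the proof of
Theorem~\ref{thm:main}.

\subsection{Extensions and Special Cases}

Theorem~\ref{thm:main} includes bounded degree forests, for which single
vertices can serve as bags. The scheme also extends beyond outerplanar graphs.
Ding and Oporowski~\cite{DO} proved that for all $t$ and $\Delta$ there is a
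$b$ such that every graph of treewidth at most $t$ and maximum degree at most
$\Delta$ has a partition satisfying Lemma~\ref{lem:bags}(a), with at most $b$
vertices per bag. Delete those edges of the forest that correspond to no edge
of the graph. Every bag then has at most $b\Delta$ children, so~\eqref{eq:k}
holds for a large enough constant $k$. We obtain the following statement, which
can also be derived from~\cite{DO} and~\cite{ADK}.

\begin{corollary}
Graphs of bounded treewidth and bounded degree have adjacency labels of
$\log n+O(1)$ bits with decoding time $O(1)$.
\end{corollary}

\begin{thebibliography}{99}
\small

\bibitem{AR} D.~Adjiashvili and N.~Rotbart.
Labeling schemes for bounded degree graphs.
In \emph{ICALP}, 2014. arXiv:1404.0588.

\bibitem{ADK} S.~Alstrup, S.~Dahlgaard, and M.~B.~T. Knudsen.
Optimal induced universal graphs and adjacency labeling for trees.
\emph{J. ACM}, 64(4), 2017. arXiv:1504.02306.

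\bibitem{BCLR} S.~N. Bhatt, F.~R.~K. Chung, F.~T. Leighton, and A.~L. Rosenberg.
Universal graphs for bounded-degree trees and planar graphs.
\emph{SIAM J. Discrete Math.}, 2(2):145--155, 1989.

\bibitem{BGL06} N.~Bonichon, C.~Gavoille, and A.~Labourel.
Short labels by traversal and jumping.
In \emph{SIROCCO}, pages 143--156, 2006.

\bibitem{BGL07} N.~Bonichon, C.~Gavoille, and A.~Labourel.
Short labels by traversal and jumping.
\emph{Electron. Notes Discrete Math.}, 28:153--160, 2007.

\bibitem{BCD} A.~Brandst\"adt, V.~Chepoi, and F.~F. Dragan.
Distance approximating trees for chordal and dually chordal graphs.
\emph{J. Algorithms}, 30:166--184, 1999.

\bibitem{CD} V.~Chepoi and F.~F. Dragan.
A note on distance approximating trees in graphs.
\emph{European J. Combin.}, 21:761--766, 2000.

\bibitem{CDNRV} V.~Chepoi, F.~F. Dragan, I.~Newman, Y.~Rabinovich, and Y.~Vax\`es.
Constant approximation algorithms for embedding graph metrics into trees and
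outerplanar graphs. In \emph{APPROX-RANDOM}, 2010. arXiv:1007.0489.

\bibitem{Chung} F.~R.~K. Chung.
Universal graphs and induced-universal graphs.
\emph{J. Graph Theory}, 14(4):443--454, 1990.

\bibitem{DO} G.~Ding and B.~Oporowski.
Some results on tree decomposition of graphs.
\emph{J. Graph Theory}, 20(4):481--499, 1995.

\bibitem{GL} C.~Gavoille and A.~Labourel.
Shorter implicit representation for planar graphs and bounded treewidth graphs.
In \emph{ESA}, 2007.

\bibitem{Rot} N.~Rotbart.
Adjacency labeling schemes of size $\log n+O(\log\log^* n)$ for graphs of
bounded treewidth. arXiv:2611.03620, 2026.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. System Sci.}, 26(3):362--391, 1983.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:scheme}}\label{apx:proofs}

\subsection{Proof of Lemma~\ref{lem:bags}}

We treat each component separately, so assume that $G$ is connected. Fix a
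vertex $r$, let $L_i$ be the set of vertices at distance $i$ from $r$, and let
$G_i$ be the subgraph induced by $L_i\cup L_{i+1}\cup\cdots$. Each component
$C$ of $G_i$ gives a bag $C\cap L_i$, which is nonempty because a shortest path
from $C$ to $r$ stays in $C$ until it reaches $L_i$. For $i\geq1$, the parent
of this bag is the bag of the component of $G_{i-1}$ that contains $C$. An edge
inside $L_i$, or between $L_i$ and $L_{i+1}$, has both ends in one component of
$G_i$. This proves (a).

The root bag is $\{r\}$. For $i\geq 1$, a component $C$ of $G_i$ has at most
two neighbors in $L_{i-1}$. This is clear for $i=1$. For $i\geq2$, each such
neighbor is adjacent both to $C$ and to the connected set
$L_0\cup\dots\cup L_{i-2}$, so three of them would give a $K_{2,3}$ minor.
Every vertex of $C\cap L_i$ is adjacent to one of these neighbors, and hence
$|C\cap L_i|\leq2\Delta$. Each child of a bag is joined to it by an edge of
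$G$, so a bag has at most $2\Delta^2$ children. This proves (b).

To compute $F$, run a breadth-first search and process the layers from the
deepest one up. For layer $i$, take the vertices of $L_i\cup L_{i+1}$ with the
edges inside $L_i$ and between $L_i$ and $L_{i+1}$, and merge each bag in
$L_{i+1}$ into one node. The result is $G_i$ with each component of $G_{i+1}$
contracted, so its components give the bags in $L_i$ and their children. Each
vertex and edge is handled a constant number of times. \qed

\subsection{Proof of Lemma~\ref{lem:weight}}

Write $s=s(X)$. Let $\ell\geq1$ and $t=2^{(k+1)(\ell-1)}$. We claim that at
most $s/t$ bags $Y\in F_X$ have $g(Y)=\ell$. This is trivial for $\ell=1$. For
$\ell\geq2$, consider the subtree of $F_X$ formed by the bags $Z$ with
$s(Z)>t$. It has at most $s/t$ leaves, since the trees $F_Z$ below its leaves
are disjoint. A bag $Y$ with $g(Y)=\ell$ has $m(Y)>t$, and so has at least two
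children in this subtree. In a rooted tree, the nodes with at least two
children are fewer than the leaves, and the claim follows. Therefore
\[
\sum_{Y\in F_X}2^{kg(Y)}\ \leq\ \sum_{\ell\geq1}
\frac{s\cdot 2^{k\ell}}{2^{(k+1)(\ell-1)}}
\ =\ s\sum_{\ell\geq1}2^{k+1-\ell}\ =\ 2^{k+1}s .
\]

By the definition of levels, $w(Y)\leq 2^{kg(Y)}+2^{-k}w'(Y)$. Sum this over
$Y\in F_X$, and put $W=\sum_{Y\in F_X}w(Y)$. As each bag has at most $2^{k-1}$
children, we get
\[
W\ \leq\ 2^{k+1}s+2^{-k}\bigl(w'(X)+2^{k-1}W\bigr)
\ \leq\ 2^{k+1}s+\tfrac12w'(X)+\tfrac12W .
\]
Hence $W\leq w'(X)+2^{k+2}s$. \qed

\subsection{Proof of Lemma~\ref{lem:offset}}

If $Y=X$, take $j=0$. Let $Y$ be a child of $X$. Since $h(Y)\geq h-1$, both
identifiers are multiples of $2^{k(h-1)}$, and $Y$ precedes $X$ in postorder.
So $j=(\Id(X)-\Id(Y))/2^{k(h-1)}$ is a positive integer.

After $Y$, the traversal numbers the subtrees of the later children $Z$ of $X$,
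and then $X$ itself. No such $Z$ is the first child, so
$s(Z)\leq m(X)\leq2^{(k+1)h}$. By Lemma~\ref{lem:weight}, numbering $F_Z$
increases the counter by at most
\[
2^{kh}+2^{k+2}\cdot2^{(k+1)h}\ \leq\ 2^{k+3}\cdot2^{(k+1)h}.
\]
The increase at $X$ is at most $2^{kh}$ and obeys the same bound. There are at
most $2^{k-1}-1$ later children, so
$\Id(X)-\Id(Y)\leq2^{2k+2}\cdot2^{(k+1)h}$. Dividing by $2^{k(h-1)}$ gives
$j\leq2^{h+3k+2}<2^{h+4k}$, because $k>2$. \qed

\end{document}
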